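\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}^{\infty}_c}
\newcommand{\Y}{\Gamma\backslash G}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\oA}{\mathsf{A}}
\newcommand{\oB}{\mathsf{B}}
\newcommand{\oP}{\mathsf{P}}
\newcommand{\oQ}{\mathsf{Q}}
\newcommand{\oR}{\mathsf{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

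\title{Optimal moment control for Furstenberg discretizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a lattice in a locally compact second countable group $G$, and let $\eta$ be any spread-out probability measure on $G$. We construct a random walk on $\Gamma$ with the same Poisson boundary. If $\Gamma$ has spectral gap, as all lattices in Lie groups do, this walk inherits all subexponential moments of $\eta$, and it has an exponential moment whenever $\eta$ does. Such bounds were known for cocompact lattices, under regularity assumptions on $\eta$. We show that the result is sharp in two ways. A lattice of a regular tree admits a discretization of the simple random walk with an exponential moment if and only if it has spectral gap, and in general nothing beyond the first moment can be achieved. In a semisimple Lie group, no discretization of the $K$-invariant Poisson measure has a superexponential moment, which answers a question of Kosenko. We also find the exact range of attainable polynomial moments in the word metric for lattices in simple Lie groups.
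\end{abstract}

\maketitle

\section{Introduction}

Furstenberg \cite{Fur} discovered that a lattice in a semisimple Lie group carries a random walk with the same boundary as the ambient group. His method was developed for Brownian motion in \cite{LS,BL}, and it is an ingredient of Margulis' rigidity theory \cite[Chapter VI]{Mar}. The measures it produces have infinite support, so the limit theorems that apply to them depend on how fast they decay.

To be precise, let $\Gamma$ be a lattice in a locally compact second countable (lcsc) group $G$. We use the terminology of \cite{ASdLSW}. A probability measure is \textbf{non-degenerate} if the semigroup generated by its support is dense, and \textbf{spread out} if it is also absolutely continuous. We write $\Bc(G)$ for the spread-out measures with bounded, compactly supported density. Subadditive functions $\sigma\colon G\to[0,\infty)$ are assumed to be measurable and locally bounded.

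\begin{defn}
A \textbf{Furstenberg discretization} of a spread-out measure $\eta$ is a non-degenerate probability measure $\mu$ on $\Gamma$ such that $\eta*\xi=\xi$ implies $\mu*\xi=\xi$, for every probability measure $\xi$ on a measurable $G$-space.
\end{defn}

For cocompact $\Gamma$ and $\eta\in\Bc(G)$, Anderson-Sackaney, de Laat, Samei and Wiersma \cite[Theorem 1.5]{ASdLSW} constructed a Furstenberg discretization with all polynomial moments, leaving the non-cocompact case open. The strongest result so far is due to Derimay \cite{Der}. He assumes that $\eta$ has a continuous compactly supported density, or that
\begin{equation}\tag{H}
\delta_s*\eta\ge c\,\eta\quad\text{for some $c>0$ and all $s$ near $e$,}
\end{equation}
and obtains a measure on $\Gamma$ with the same Poisson boundary that inherits a finite first moment. It inherits higher and exponential moments when $\Gamma$ is cocompact.

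One would like these moment bounds to hold for all lattices and all $\eta$. We show that the assumptions on $\eta$ can be removed, and that cocompactness can be weakened to spectral gap but cannot simply be dropped. We say that $\Gamma$ has \textbf{spectral gap} if the $G$-representation $L^2_0(\Y)$ has no almost invariant vectors. This holds for cocompact lattices \cite[Section III.1]{Mar}, and for all lattices in Lie groups \cite{BC}, in simple algebraic groups over local fields \cite{BLub}, and in groups with property (T).

Call $F\colon[0,\infty)\to[1,\infty)$ \textbf{subexponential} if it is non-decreasing, $F(s+t)\le F(s)F(t)$, and $\log F(t)=o(t)$. Examples are $(1+t)^p$ for $p>0$ and $\exp(t^\beta)$ for $0<\beta<1$.

\begin{thm}[see Theorem \ref{T:expanded}]\label{T:main}
Let $\Gamma$ be a lattice in a lcsc group $G$, and let $\eta$ be a spread-out probability measure on $G$. There is a probability measure $\mu$ with $\supp\mu=\Gamma$ such that the following hold for every subadditive function $\sigma$ on $G$.
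\begin{enumerate}[(i)]
\item The Poisson boundaries of $(\Gamma,\mu)$ and $(G,\eta)$ are isomorphic as non-singular $\Gamma$-spaces. If $\eta\in\Bc(G)$ or $\eta$ satisfies (H), then $\mu$ is a Furstenberg discretization of $\eta$, and the two Poisson measures agree.
\item If $\int\sigma\,d\eta<\infty$, then $\int\sigma\,d\mu<\infty$.
\item Suppose that $\Gamma$ has spectral gap. If $F$ is subexponential and $\int F\circ\sigma\,d\eta<\infty$, then $\int F\circ\sigma\,d\mu<\infty$. If $\int e^{\sigma}d\eta<\infty$, then $\int e^{t\sigma}d\mu<\infty$ for some $t>0$.
\end{enumerate}
\end{thm}

Our second result is a converse. Put $\Gr_k=\sum_{n\ge k}\eta^{*n}$, and say that $\mu$ is of \textbf{Green type} if $\mu*\Gr_k\le\Gr_k$ for some $k\ge1$. This is automatic if $\mu*\eta^{*k}$ is the law of the $\eta$-random walk at a randomized stopping time $T\ge k$, because $\mu*\Gr_k$ then counts the visits from time $T$ onwards. The measures of \cite{ASdLSW,Der} arise in this way.

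\begin{thm}\label{T:converse}
Let $\Gamma$ be a lattice in a non-amenable lcsc group $G$, and let $\eta\in\Bc(G)$ be symmetric. Then $\Gamma$ has spectral gap if and only if $\eta$ has a Furstenberg discretization of Green type with a finite exponential moment with respect to the word length of $G$.
\end{thm}

For trees, no restriction on the discretization is needed.

\begin{thm}\label{T:tree}
Let $G$ be the automorphism group of the $(q+1)$-regular tree, $q\ge2$, let $o$ be a vertex, and let $\eta$ be the normalized Haar measure on $\{s: d(o,so)=1\}$.
\begin{enumerate}[(i)]
\item A lattice in $G$ carries a Furstenberg discretization of $\eta$ with a finite exponential moment if and only if it has spectral gap.
\item Let $q=3$, and let $F\ge0$ satisfy $F(t)/t\to\infty$. There is a lattice on which every Furstenberg discretization $\mu$ of $\eta$ has $\sum_\gamma\mu(\gamma)F(d(o,\gamma o))=\infty$.
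\end{enumerate}
\end{thm}

Next, we show that exponential decay cannot be improved, even for cocompact lattices. For a semisimple Lie group $G$, let $K$ be a maximal compact subgroup, $o$ the base point of $G/K$, $P$ a minimal parabolic subgroup, and $\nu^K$ the $K$-invariant probability measure on $G/P$.

\begin{thm}[see Theorem \ref{T:independence}]\label{T:super}
Let $\Gamma$ be a lattice in a connected non-compact semisimple Lie group $G$ with finite centre. There is $a>0$ such that every non-degenerate probability measure $\mu$ on $\Gamma$ with $\mu*\nu^K=\nu^K$ satisfies
\[
\sum_{\gamma\in\Gamma}\mu(\gamma)e^{a\,d(o,\gamma o)}=\infty.
\]
In particular, this holds for every Furstenberg discretization of a left $K$-invariant measure $\eta$.
\end{thm}

For a surface group of genus $g$, one can take $a=1/(2g-2)$, and the order $1/g$ is attained along congruence covers (Proposition \ref{P:Fuchsian}).

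Finally, we consider the word length $|\cdot|_\Gamma$ of the lattice itself. If $G$ has real rank one, let $\delta=n-1$, $2n$, $4n+2$ or $22$ according as $G$ is locally isomorphic to $\mathrm{SO}(n,1)$, $\mathrm{SU}(n,1)$, $\mathrm{Sp}(n,1)$ (with $n\ge2$) or $F_4^{-20}$.

\begin{thm}\label{T:word}
Let $\Gamma$ be a lattice in a connected non-compact simple Lie group $G$ with finite centre, and let $\eta\in\Bc(G)$. If $\Gamma$ is cocompact or $G$ has real rank at least two, then $\eta$ has a Furstenberg discretization with a finite exponential moment for $|\cdot|_\Gamma$. Otherwise, it has one with finite $p$-moment for $|\cdot|_\Gamma$ if and only if $p<\delta$.
\end{thm}

Let us compare these results with further earlier work. The proof of Theorem \ref{T:main} is an equivariant form of the splitting technique of Nummelin \cite{Num} and Athreya--Ney \cite{AN}, and it is related to the Lyons--Sullivan procedure used in \cite{Der}. For exponential moments in the case of Brownian motion on hyperbolic surfaces, see \cite{DD}. Theorem \ref{T:converse} combines an idea of Rost \cite{Rost} with the classical link between return times and spectral gap for reversible chains. Tree lattices without spectral gap were first found in \cite{BLub}.

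For Fuchsian groups, Kosenko \cite[Section 4.2]{Kos} excluded a double-exponential moment and pointed out that the superexponential case was open; Theorem \ref{T:super} settles it in every rank. The recent singularity theorems \cite{Ben,KT,Bog} allow arbitrary densities, but concern finitely supported measures on real hyperbolic lattices. The negative part of Theorem \ref{T:word} goes back to \cite{GLJ} for $\mathrm{SL}_2(\R)$. For $\mathrm{SO}(n,1)$ and $p>n-1$, it was obtained in \cite{RT} under an additional exponential moment assumption.

Two questions remain open here. We do not know in which further groups ``of Green type'' can be omitted from Theorem \ref{T:converse}, nor whether Theorem \ref{T:super} extends to the Poisson measure of every $\eta\in\Bc(G)$.

\section{Preliminaries}

\subsection{Notation and conventions}
Since $G$ has a lattice, it is unimodular. Its Haar measure $m$ induces a measure on $\Y$, also denoted by $m$, of total mass $V$. Functions on $\Y$ are viewed as left $\Gamma$-invariant functions on $G$. In Sections \ref{S:construction}, \ref{S:converse} and \ref{S:word}, inner products, adjoints and operator norms refer to $L^2(\Y)$. The letters $C$ and $c$ denote positive constants that may change from line to line.

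\subsection{Random walks and the Poisson boundary}
Let $(W_n)$ be the $\eta$-random walk started at $e$, and let $\oP_\eta h(x)=\int h(xs)\,d\eta(s)$. The fixed points of $\oP_\eta$ in $L^\infty(G)$ form the space $H^\infty(G,\eta)$. The \textbf{Poisson boundary} $(\Pi_\eta,\nu_\infty)$ is the stationary space for which the Poisson transform, sending $f$ to $s\mapsto\int f\,d(s\nu_\infty)$, is an isometry of $L^\infty(\Pi_\eta)$ onto $H^\infty(G,\eta)$. Recall that stationary measures are quasi-invariant.

\begin{lem}\label{L:basic}
Let $\eta$ be spread out, and put $\eta_N=\frac1N\sum_{n=1}^N\eta^{*n}$.
\begin{enumerate}[(i)]
\item If $L\subseteq G$ is compact and $N$ is large, then $\eta_N\ge c\,m|_L$ for some $c>0$.
\item $H^\infty(G,\eta_N)=H^\infty(G,\eta)$.
\item The fixed points of $\oP_{\eta_N}$ in $L^2(\Y)$ are constant. If $\Gamma$ has spectral gap and $N$ is large, then $\oP_{\eta_N}$ has norm less than $1$ on $L^2_0(\Y)$.
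\end{enumerate}
\end{lem}

\begin{proof}
(i) By truncating the density, we find a non-zero $f\in C_c(G)^+$ with $\eta^{*2}\ge fm$. By non-degeneracy, the continuous functions $\eta^{*n}*f$ have no common zero, so a finite sum of them is positive on $L$.

(ii) We have $1-\frac1N\sum_{n=1}^Nz^n=(1-z)r(z)$, where the polynomial $r$ has no zero in the closed unit disc. Hence $r(\oP_\eta)$ is invertible on $L^\infty(G)$.

(iii) By strict convexity, a fixed vector is fixed by $\supp\eta$, hence by $G$. Spectral gap provides a compact set $L$ and $\kappa>0$ with $\max_{s\in L}\|sf-f\|\ge\kappa$ for all unit vectors $f\in L^2_0(\Y)$. Let $U$ be a compact neighbourhood of $e$ and $L'=LU\cup U$. Averaging $\|sf-f\|\le\|f-uf\|+\|suf-f\|$ over $u\in U$ gives $2\int_{L'}\|sf-f\|\,ds\ge\kappa m(U)$. The claim follows since, by (i),
\[
2-2\|\oP_{\eta_N}f\|^2=\int\|sf-f\|^2\,d(\check\eta_N*\eta_N)(s)\ge c\int_{L'}\|sf-f\|^2\,ds. \qedhere
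\]
\end{proof}

\section{Discretizations with exponential moments}\label{S:construction}

\subsection{The construction}
A probability measure $\alpha$ on $G$ is \textbf{$\eta$-dominated} if there are $N\in\N$, $c_0>0$ and a neighbourhood $U$ of $e$ such that
\begin{equation}\label{E:dom}
\delta_s*\eta_N\ge c_0\alpha\qquad(s\in U).
\end{equation}
By Lemma \ref{L:basic}(i), every $\alpha$ with bounded, compactly supported density is $\eta$-dominated. We may take $\alpha=\eta$ if $\eta\in\Bc(G)$ or $\eta$ satisfies (H).

Fix such an $\alpha$, and let $\psi$ be its density. We may assume that $U$ is compact and that the sets $\gamma U$ are disjoint. If $\Gamma$ has spectral gap, we enlarge $N$ (and decrease $c_0$) so that the norm $\rho$ of $\oP:=\oP_{\eta_N}$ on $L^2_0(\Y)$ is less than $1$. Put $\varphi=\frac{c_0}2 1_U$. For functions $f$ on $\Gamma$ and $h$ on $G$, define
\[
\oA f(x)=\sum_{\gamma}\varphi(\gamma^{-1}x)f(\gamma),\qquad \oB h(\gamma)=\int h(\gamma y)\,d\alpha(y),\qquad \oQ=\oP-\oA\oB.
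\]
These operators commute with left translations by $\Gamma$. By \eqref{E:dom}, we have $2\oA\oB\le\oP$ as positive kernels, so $\frac12\oP\le\oQ\le\oP$.

Let $\Phi=\oA1$ and $\Psi=\sum_\gamma\psi(\gamma^{-1}\cdot)$. For functions $h$ on $\Y$, we have
\[
\oQ h=\oP h-\la h,\Psi\ra\Phi.
\]
Put $b=1/\|\varphi\|_1$. Then $b\Phi$ and $\Psi$ are probability densities on $\Y$ bounded by $b$. For $\Psi$, this follows by integrating $\la h,\Psi\ra\Phi\le\oP h$ with $h\ge0$. Since $\Psi=b(1-\oQ^*1)$, telescoping gives
\begin{equation}\label{E:Kac}
\sum_{n\ge0}(\oQ^*)^n\Psi\le b.
\end{equation}

The functions $\oQ^n1$ decrease to a function $u$ on $\Y$ with $\oQ u=u$. Integration gives $\la u,\Psi\ra=0$. Hence $\oP u=u$, so $u$ is constant, and therefore $u=0$. As $\oA1=1-\oQ1$, the positive kernel $\oR=\sum_{n\ge0}\oQ^n\oA$ satisfies $\oR1=1$. Thus there is a probability measure $\mu$ on $\Gamma$ with
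\[
\oB\oR f(\gamma)=\sum_{\gamma'}f(\gamma\gamma')\mu(\gamma').
\]

We also need a probabilistic description of $\mu$. Start a chain $(X_n)$ with law $\alpha$. At the point $x$, it either moves according to the sub-Markov kernel $\oQ$ or, with probability $\varphi(\gamma^{-1}x)$, stops and returns $\gamma$. Let $T$ be the number of moves and $g_i=X_{i-1}^{-1}X_i$. The returned element $\boldsymbol\gamma$ has law $\mu$, and
\begin{equation}\label{E:path}
\boldsymbol\gamma\in X_0g_1\cdots g_T(\supp\varphi)^{-1}.
\end{equation}

\subsection{Moment bounds}

\begin{lem}\label{L:Q}
If $\Gamma$ has spectral gap, then $\|\oQ\|\le1-\dfrac{1-\rho}{32bV}$.
\end{lem}

\begin{proof}
It suffices to bound $\la\oQ f,g\ra$ for non-negative unit vectors $f,g$. Let $f_0,g_0$ be their components in $L^2_0(\Y)$, and let $\theta=\|f_0\|^2+\|g_0\|^2$. Then
\[
\la\oQ f,g\ra\le 1-\tfrac12(1-\rho)\theta-\la f,\Psi\ra\la\Phi,g\ra.
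\]
We are done if $\theta\ge1/(16bV)$. Otherwise, using $bV\ge1$ and $\|\Psi\|^2\le b$, we get $\la f,\Psi\ra\ge(\sqrt{15}-1)/(4\sqrt V)\ge1/(2\sqrt V)$. The same bound holds for $\la b\Phi,g\ra$, so the last term above is at least $1/(4bV)$.
\end{proof}

We can now prove the expanded form of Theorem \ref{T:main}.

\begin{thm}\label{T:expanded}
The measure $\mu$ has full support and the following properties.
\begin{enumerate}[(i)]
\item If $\xi$ is $\eta$-stationary, then $\alpha*\xi$ is $\mu$-stationary. The Poisson boundary of $(\Gamma,\mu)$ is $(\Pi_\eta,\alpha*\nu_\infty)$.
\item If $\alpha=\eta$, then $\mu$ is a Furstenberg discretization of Green type.
\item Assertions (ii) and (iii) of Theorem \ref{T:main} hold.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\oQ\ge\frac12\oP$, we have $\mu(\gamma)\ge\sum_n2^{-n}\int\varphi(\gamma^{-1}x)\,d(\alpha*\eta_N^{*n})(x)>0$.

(i) Let $h\in H^\infty(G,\eta)$. Iterating $h=\oQ h+\oA\oB h$ and using $\oQ^n1\to0$, we obtain $h=\oR\oB h$. In particular, $\oB h$ is $\mu$-harmonic. Conversely, if $f\in H^\infty(\Gamma,\mu)$, then $\oB\oR f=f$, and so $\oP\oR f=\oQ\oR f+\oA f=\oR f$. By Lemma \ref{L:basic}(ii), $\oB$ and $\oR$ are mutually inverse contractions between $H^\infty(G,\eta)$ and $H^\infty(\Gamma,\mu)$. Both claims follow, because $\oB$ turns the Poisson transform of $\xi$ into that of the equivalent measure $\alpha*\xi$.

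(ii) By (i), $\mu$ is a Furstenberg discretization. Let $f\ge0$ and $h=\sum_{n\ge0}\oP_\eta^nf$. Then $h\ge\oP h=\oQ h+\oA\oB h$, so $h\ge\oR\oB h$. The inequality $\oB h(e)\ge\oB\oR\oB h(e)$ reads $\int f\,d\Gr_1\ge\int f\,d(\mu*\Gr_1)$.

(iii) Each of the moment assumptions passes from $\eta$ to $\eta_N$. By \eqref{E:Kac},
\[
\mathbb E\sum_{i=1}^T\sigma(g_i)\le\sum_{n\ge0}\la\oQ^n1,\Psi\ra\int\sigma\,d\eta_N\le bV\int\sigma\,d\eta_N.
\]
Together with \eqref{E:path} and $c_0\alpha\le\eta_N$, this proves the claim on first moments.

Now assume spectral gap. For an $\eta_N$-integrable function $w\ge1$, let $\oP_w$ and $\oQ_w$ be obtained by multiplying the kernels of $\oP$ and $\oQ$ by $w(x^{-1}y)$. Since $0\le\oQ_w-\oQ\le\oP_w-\oP$, we have
\begin{equation}\label{E:perturb}
\|\oQ_w\|\le\|\oQ\|+\int(w-1)\,d\eta_N.
\end{equation}
Suppose that a function $F\ge0$ and constants $D_n$ satisfy
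\[
F(\sigma(us_0\cdots s_nv^{-1}))\le D_n\,w(s_0)\cdots w(s_n)\qquad(u\in U,\ s_i\in G,\ v\in\supp\varphi).
\]
Averaging \eqref{E:dom} over $U$ gives $\alpha\le C\,m|_U*\eta_N$. Hence, by \eqref{E:path},
\[
\int F\circ\sigma\,d\mu\le C\sum_{n\ge0}D_n\la\oP_w\oQ_w^n\Phi,1_{\Gamma U}\ra\le C\sum_{n\ge0}D_n\|\oQ_w\|^n.
\]
For $F(x)=e^{tx}$, take $w=e^{t\sigma}$ and $D_n$ constant. By Lemma \ref{L:Q} and \eqref{E:perturb}, $\|\oQ_w\|<1$ for small $t>0$. For subexponential $F$, take $w=F\circ\sigma$ on $\{\sigma>L\}$ and $w=1$ elsewhere, with $L$ so large that $\|\oQ_w\|<1$. We can then use $D_n=F((n+1)L+C)=e^{o(n)}$. In both cases the series converges.
\end{proof}

\begin{rem}
(i) We only used that $\varphi\ge0$ is non-zero, bounded and compactly supported, with $2\oA\oB\le\oP$. If $\psi$ is bounded and compactly supported, Lemma \ref{L:basic}(i) allows the choice $\varphi=\varepsilon\psi$. For symmetric $\eta$, the kernel of $\oQ$ is then symmetric, and hence so is $\mu$. Under (H), a symmetric discretization is also stated in \cite[Section 3]{Der}.

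(ii) In general, $\nu_\infty$ has to be replaced by an equivalent measure. On $\mathrm{PSL}_2(\R)$, let $\eta=\sum_{n\ge1}2^{-n}\delta_{a_n}*\eta'$, where $\eta'$ is bi-$K$-invariant and spread out, $a_1=e$, and $a_no$ tends rapidly to a boundary point $\zeta$ along a geodesic. The stationary measure $\nu=\sum2^{-n}a_n\nu^K$ has a density that is unbounded near $\zeta$ only. So $\mu(\gamma)\gamma\nu\le\nu$ forces $\mu(\gamma)=0$ unless $\gamma\zeta=\zeta$, and $\eta$ has no Furstenberg discretization.
\end{rem}

\section{Moment conditions and spectral gap}\label{S:converse}

In this section, $G$ is non-amenable and $\eta\in\Bc(G)$ is symmetric. Let $|\cdot|$ be the word length of a compact symmetric generating set containing $\supp\eta$. For $y\in\Y$, let $|y|$ be its minimum on the coset $y$. For $\Omega\subseteq\Y$, put $\oP_\Omega=1_\Omega\oP_\eta1_\Omega$.

\begin{prop}\label{P:return}
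Let $\mu$ be a Furstenberg discretization of Green type. There are a compact set $L\subseteq\Y$, $j\in\N$ and $\varepsilon>0$ such that, with $\Omega=(\Y)\setminus L$,
\[
a_n:=\la\oP_\Omega^n1_\Omega,1_\Omega\ra\le C\int_{|\gamma|>\varepsilon n}|\gamma|\,d\mu^{*j}(\gamma)+Ce^{-\varepsilon n}\qquad(n\in\N).
\]
\end{prop}

\begin{proof}
Let $\mu*\Gr_k\le\Gr_k$, let $S=\supp\eta^{*k}$, and let $L$ be the image of $S$ in $\Y$. By non-amenability, convolution by $\eta$ has norm $\theta<1$ on $L^2(G)$ \cite{DG}. By the Cauchy--Schwarz inequality, $\eta^{*n}\le C\theta^nm$, and hence $\Gr_n\le C\theta^nm$. In particular, the density of $\Gr_k$ is bounded and vanishes at infinity. It is bounded below on $S$ by Lemma \ref{L:basic}(i). Since $\Gamma$ is infinite, $\mu^{*j}\to0$ pointwise. After replacing $\mu$ by a convolution power, which is still of Green type, we may therefore assume that
\[
\lambda:=\Gr_k-\mu*\Gr_k\ge c\,m|_S.
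\]

Put $\beta=\mu*\eta^{*k}$ and $w=\lambda+\beta$. Then $w\le\Gr_k$ and $w=\eta^{*k}+\lambda*\eta$. Let $\kappa=d\beta/dw$, chosen to vanish outside $\Gamma S$. Stop the walk at each time $n\ge k$ with probability $\kappa(W_n)$, and call the resulting time $T$. With $\mathsf Kv=((1-\kappa)v)*\eta$, the law of $W_n$ on $\{T\ge n\}$ is $w_n=\mathsf K^{n-k}\eta^{*k}$. Now $w=\eta^{*k}+\mathsf Kw$ and $\mathsf K^nw\le\Gr_{k+n}\to0$, so $w=\sum_{n\ge k}w_n$. It follows that $W_T$ has law $\kappa w=\beta$ on $\{T<\infty\}$, and in particular $T<\infty$ almost surely. Balls in $G$ grow at most exponentially, so for small $\varepsilon>0$,
\begin{equation}\label{E:T}
\begin{split}
\mathbb P(T\ge n)&\le\beta(|x|>2\varepsilon n)+\Gr_n(|x|\le2\varepsilon n)\\
&\le\mu(|\gamma|>\varepsilon n)+Ce^{-\varepsilon n}.
\end{split}
\end{equation}

The law of $W_i$ on $\{T>i\}$ is $(1-\kappa)w_i$, and these measures sum to $\lambda$. Since $w_i\le C\theta^im$, there is $l$ with $\sum_{i=k}^l(1-\kappa)w_i\ge c\,m|_S$. The walk is never stopped outside $\Gamma S$, so the Markov property gives
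\[
a_n-a_{n+1}=\la\oP_\eta\oP_\Omega^n1_\Omega,1_L\ra=\int_L\mathbb P(yW_1,\dots,yW_{n+1}\in\Omega)\,dy\le\frac lc\,\mathbb P(T\ge n).
\]
Finally, the decreasing limit $u$ of $\oP_\Omega^n1_\Omega$ satisfies $u\le\oP_\eta u$, hence $u=\oP_\eta u$. It is constant and vanishes on $L$, so $a_n\to0$. Summing the last estimate and applying \eqref{E:T} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
One direction is Theorem \ref{T:expanded}. Conversely, if $\mu$ is of Green type and has an exponential moment, Proposition \ref{P:return} gives $a_n\le Cr^n$ with $r<1$. The operator $\oP_\Omega$ is self-adjoint, and $\|\oP_\Omega^nf\|^2\le\|f\|_\infty^2a_{2n}$ for bounded $f$. By the spectral theorem, $\|\oP_\Omega\|\le r$. Since $L$ is compact and $\eta\in\Bc(G)$, the operator $\oP_\eta-\oP_\Omega$ has a bounded kernel on $(\Y)^2$, so it is compact. Thus $1$ is not in the essential spectrum of $\oP_\eta$. As it is not an eigenvalue on $L^2_0(\Y)$, it is not in the spectrum there. This excludes almost invariant vectors.
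\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tree}]
(i) By Theorem \ref{T:converse}, it suffices to show that every Furstenberg discretization $\mu$ satisfies $\mu*\Gr_1\le\Gr_1$. The expected number of visits to $y$ at positive times by the simple random walk started at $x$ is proportional to $g_y(x)=q^{-\max(1,d(x,y))}$. We thus need $\sum_\gamma\mu(\gamma)g_y(\gamma o)\le g_y(o)$ for every vertex $y$. Every bounded harmonic function $h$ on the tree satisfies $\sum_\gamma\mu(\gamma)h(\gamma o)=h(o)$, so it is enough to find one with $h\ge g_y$ and $h(o)=g_y(o)$. If $y=o$, take $h=q^{-1}$. Otherwise, take $h(x)=q^{-d(x,y)}$ on the branch at $y$ containing $o$, and $h(x)=1+q^{-1}-q^{-1-d(x,y)}$ elsewhere.

(ii) Put $\omega(n)=e^{-\sqrt n}+\sup_{t\ge\sqrt n}t/F(t)$, which tends to $0$. Suppose that some discretization $\mu$ on a lattice $\Gamma$ has a finite $F$-moment. By bounding a sum of $j$ terms by $j$ times the largest one, we get
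\[
\int_{|\gamma|>t}|\gamma|\,d\mu^{*j}\le j^2\int_{|\gamma|>t/j}|\gamma|\,d\mu.
\]
Also, $a_n\ge m(|y|>n+C)$, since the walk needs more than $n$ steps to reach $L$ from such a point $y$. Hence Proposition \ref{P:return} and the proof of (i) give
\begin{equation}\label{E:cusp}
m(\{y\in\Y:|y|>n\})=O(\omega(n)).
\end{equation}

We construct a lattice violating \eqref{E:cusp} from a graph of groups. Take a ray $v_0,v_1,\dots$, and put $A_n=(\Z/2)^n$ on $v_n$ and on the edge $v_nv_{n+1}$. Add a loop with trivial group at $v_0$. To each $v_n$ attach a path with $l_n\ge1$ new vertices, whose edges carry $A_n$. Its last vertex carries $A_n\times\Z/4$. Each of its other new vertices carries $A_n$ and a loop with group $A_n$.

The indices at every vertex add up to $4$, so the Bass--Serre tree is $4$-regular. The fundamental group $\Gamma$ acts on it with trivial stabilizer at a lift $o$ of $v_0$. It is therefore a discrete subgroup of $G$, of covolume $\sum_v|\Gamma_v|^{-1}\le\sum_n(l_n+1)2^{-n}$ when $m(G_o)=1$. Choose $n_1<n_2<\cdots$ with $\omega(n_i)\le i^{-3}$. Put $l_{n_i}=\lceil2^{n_i}/i^2\rceil$, and $l_n=1$ for all other $n$. Then $\Gamma$ is a lattice, and $m(|y|>n_i)\ge1/(4i^2)$, contradicting \eqref{E:cusp}.
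\end{proof}

\section{Superexponential moments in semisimple Lie groups}

Let $G$ be a connected non-compact semisimple Lie group with finite centre, and let $X=G/K$. We write $|z|=d(o,z)$, $|g|=|go|$ and $\nu_{go}=g\nu^K$. Dividing by the compact kernel of the action on $X$, we may assume that $G$ is a product of non-compact simple groups with trivial centre. Let $G=KAN$ be an Iwasawa decomposition, let $S=AN$, and take $P=MA\bar N$ opposite to $N$. Since $S$ acts simply transitively on $X$, we view characters $\chi\colon S\to(0,\infty)$ as functions on $X$.

We will show that the measures $\nu_z$, $z\in\Gamma o$, satisfy no rapidly decaying linear relation, by testing against harmonic functions that single out one point of the orbit.

\subsection{Harmonic functions with a peak}
Let $\pi$ be the representation of $G$ on smooth densities on $G/P$. Let $\mathcal H$ be the space of functions $h(z)=T(\nu_z)$, where $T$ is a continuous linear functional on smooth densities. These functions are annihilated by the Laplacian, and $\mathcal H$ is invariant under translations. For $D$ in the enveloping algebra $\mathcal U(\fg)$, put $h_D(z)=T(\pi(D)\nu_z)$. For $Y\in\fg$, the function $h_Y=Yh$ is the derivative of $h$ along the Killing field $Y$. Applying the gradient estimate for harmonic functions $j$ times, on balls of radius $1/j$, we obtain
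\begin{equation}\label{E:Cauchy}
|Y_1\cdots Y_jh(go)|\le(Cj)^j\prod_{i=1}^j\|\Ad(g^{-1})Y_i\|\sup_{B(go,1)}|h|.
\end{equation}
In what follows, constants never depend on the parameters $k$, $l$ and $s$.

\begin{lem}\label{L:flat}
Let $G$ be simple, and fix $J>0$. For every $k\in\N$, there are $h\in\mathcal H$, a character $\chi_0$ with $\chi_0(z)\le C^{k|z|}$, and $n_0\in N$ with $|n_0|\le C$, such that $|h(n_0o)|=1$ and
\[
|h(ano)|\le C^k\chi_0(a)e^{-Jk|n|}\qquad(a\in A,\ n\in N).
\]
\end{lem}

\begin{proof}
\emph{Step 1: coordinates.} Let $d=\dim N$, give $\Lambda^d\fg$ the inner product coming from the Cartan involution, and let $v\in\Lambda^d\bar\fn$ be a unit vector. Then $G/P$ is the orbit of the line $\R v$, and $x\mapsto\R xv$ identifies $N$ with an open dense subset. On $N$, the density of $\nu^K$ with respect to a suitable Haar measure is $q^{-1/2}$, where $q(x)=\|xv\|^2$ is a polynomial. We have $\la xv,v\ra=1$, so $q\ge1$. Orbits of unipotent groups are Zariski closed, so the coordinates of $x$ are polynomials in $xv$. Since $|g|\asymp\log\|\Ad g\|$, it follows that
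\begin{equation}\label{E:proper}
1+|x|\asymp\log(2+\|\log x\|)\asymp1+\log q(x)\qquad(x\in N).
\end{equation}

Let $\mathcal P_j$ consist of the functions $R(xv)/q(x)^j$, with $R$ a homogeneous polynomial of degree $2j$. These spaces increase with $j$, and $1/q=\la xv,v\ra^2/q\in\mathcal P_1$. For $s\in\N$, put $V_s^j=q^{-s/2}\mathcal P_j$. Identify a function $f$ on $N$ with the function $txv\mapsto|t|^{-s}f(x)$ on an open subset of the cone $\R^\times Gv$. Then $\fg$ acts by operators
\[
\pi_s(Y)=\xi_Y+s\la Yxv,v\ra,
\]
where $\xi_Y$ is the polynomial vector field given by the action on $G/P$. The second term is constant if $Y$ lies in the Lie algebra $\mathfrak s$ of $S$. Differentiating $R(w)\|w\|^{-s-2j}$ shows that $\pi_s(Y)V_s^j\subseteq V_s^{j+1}$.

\emph{Step 2: operators that improve decay.} Let $\mathcal U_p\subseteq\mathcal U(\fg)$ be the elements of degree at most $p$. The symbols of the $\xi_Y$ are the components of the moment map $T^*(G/P)=G\times_P\bar\fn\to\fg$. By Richardson's theorem \cite{Ric}, $\dim[\fg,Z]=2d$ for generic $Z\in\bar\fn$, so this map has rank $2d$ somewhere. Hence $2d$ of the symbols are algebraically independent, and $\dim\pi_s(\mathcal U_p)\ge cp^{2d}$.

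The $p+1$ spaces $q^{p-i}\pi_s(\mathcal U_p)$, $0\le i\le p$, consist of operators of order at most $p$ with polynomial coefficients of degree at most $Cp$. They therefore lie in a space of dimension at most $Cp^{2d}$. For a fixed large $p$, independent of $s$, their sum cannot be direct. Solving a linear relation for its first non-zero term, we find
\[
0\ne E'=\sum_{i=1}^pq^{-i}E'_i\qquad\text{with }E',E_i'\in\pi_s(\mathcal U_p).
\]
In particular, $E'V_s^j\subseteq V_{s+2}^{j+2p}$ for all $j$.

For $Y\in\mathfrak s$, the commutator with $\xi_Y$ preserves $\pi_s(\mathcal U_p)$. It also preserves inclusions of the above kind, increasing the shift in $j$ by at most one. The $\mathfrak s$-module generated by $E'$ is a subquotient of $\mathcal U_p$, so it is spanned by iterated commutators of length at most $\dim\mathcal U_p$. Let $E_s\neq 0$ be an $A$-weight vector of maximal weight in this module. It commutes with left translations by $N$, its weight is a weight of $\mathcal U_p$, and
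\[
E_sV_s^j\subseteq V_{s+2}^{j+p'},\qquad p'=2p+\dim\mathcal U_p.
\]

\emph{Step 3: the function $h$.} Put $E=E_{2l-1}\cdots E_3E_1$ and $u=Eq^{-1/2}$. Then $u=q^{-l-1/2}\phi$ with $\phi\in\mathcal P_{lp'}$. We have $E\ne0$, since the Weyl algebra is a domain. If $u=0$, then $E$ annihilates the densities of all $\nu_{ao}$, $a\in A$. These accumulate at $\delta_e$, so $E\delta_e=0$, which is impossible for a non-zero left-invariant operator. Hence $u\ne0$.

Fix a compact neighbourhood $B$ of $e$ in $N$, and rescale $E$ so that $\max_B|u|=1$. The function $\phi$ extends to $G/P=K/M$, and on $K$ it is a polynomial of degree at most $Cl$ in the entries of $\Ad$. Write the compact connected group $K$ as a product of finitely many circle subgroups. The Remez inequality for trigonometric polynomials, applied in each variable, gives $\sup_N|\phi|\le C^l\max_B|\phi|$. Hence $|u|\le C^lq^{-l}$.

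Let $T$ send a density $f\,dx$ to $Ef(e)$, and put $h(z)=T(\nu_z)$. Up to a Jacobian depending only on $a$, the density of $\nu_{ano}$ is $q(n^{-1}a^{-1}xa)^{-1/2}$. Thus $h(ano)=\chi_0(a)u(n^{-1})$ for a character with $\chi_0(z)\le C^{l|z|}$. By \eqref{E:proper}, it remains to take for $l$ a sufficiently large fixed multiple of $k$.
\end{proof}

Relative to $\chi_0$, the function $h$ decays away from the flat $Ao$. We now use finite differences to create decay along the flat as well.

\begin{prop}\label{P:peak}
Let $G$ be simple. There are $C,\kappa>0$ such that for every $k\in\N$, there are $H\in\mathcal H$ and a character $\chi$ with
\[
\|\nabla H(o)\|=1,\qquad|H(z)|\le C^k\chi(z)e^{-\kappa k|z|},\qquad\chi(z)\le C^{k|z|}.
\]
\end{prop}

\begin{proof}
Let $\alpha_1,\dots,\alpha_r$ be the simple restricted roots, with reflections $s_i$. The roots $\beta_i=s_1\cdots s_{i-1}\alpha_i$ are linearly independent, and they are exactly the indivisible positive roots made negative by $(s_1\cdots s_r)^{-1}$. If $\beta_i+\beta_j$ with $i\ne j$ were a root, it would be made negative too, and would thus be a multiple of one of $\beta_1,\dots,\beta_r$. This is impossible, so unit root vectors $X_i\in\fg_{\beta_i}$ commute. Put
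\[
b(t)=\exp\Big(\sum_it_iX_i\Big),\qquad\partial_if(z)=f(e^{X_i/k}z)-f(z).
\]
Choose $C_0$ with $\|\Ad g\|\le e^{C_0|g|}$. By \eqref{E:proper}, we can fix $J\ge2rC_0+1$ such that $e^{J|b(t)|}\ge c(1+\|t\|)^{8r}$. With $h$ as in Lemma \ref{L:flat}, define
\[
H=\partial_1^{2k}\cdots\partial_r^{2k}h.
\]

\emph{Upper bound.} Let $z=ano$ and $I=\{i:\beta_i(\log a)>0\}$. Writing the differences with $i\in I$ as integrals of derivatives, we get
\[
|H(z)|\le4^{rk}k^{-2k|I|}\max_{t\in[0,2]^r}\Big|\Big(\prod_{i\in I}X_i^{2k}\Big)h(b(t)z)\Big|.
\]
For a maximizing $t$, write $b(t)z=an'o$ with $n'\in N$. Then $\|\Ad(an')^{-1}X_i\|\le e^{C_0|n'|}a^{-\beta_i}$. On the unit ball around $an'o$, we have $|h|\le C^k\chi_0(a)e^{-Jk|n'|}$. Therefore, by \eqref{E:Cauchy},
\[
|H(z)|\le C^k\chi_0(a)e^{-k|n'|}\prod_{i\in I}a^{-2k\beta_i}
=C^k\chi(a)\exp\Big(-k|n'|-k\sum_{i=1}^r|\beta_i(\log a)|\Big),
\]
where $\chi(a)=\chi_0(a)\prod_{i=1}^ra^{-k\beta_i}$. The $\beta_i$ form a basis and $|z|\le|a|+|n'|+C$, so $|H(z)|\le C^k\chi(z)e^{-\kappa k|z|}$.

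\emph{Lower bound.} Directly from the definition, $|H(no)|\le C^ke^{-Jk|n|}$. Hence, at the points $z_j=b(j/k)n_0o$ with $j\in\Z_{\ge0}^r$, both $|h|$ and $|H|$ are at most $C^k(1+\|j\|/k)^{-8rk}$. On the other hand,
\[
\omega_j:=\prod_{i=1}^r\binom{j_i+2k-1}{2k-1}\le C^k(1+\|j\|/k)^{2rk}.
\]
The power series of $(1-x)^{-2k}$ therefore inverts the differences with absolute convergence, and $h(n_0o)=\sum_j\omega_jH(z_j)$. With $\Lambda=\max_{No}|H|$, we obtain
\[
1\le\Lambda^{1/2}\sum_j\omega_j|H(z_j)|^{1/2}\le\Lambda^{1/2}C^k\sum_j(1+\|j\|/k)^{-2rk}\le C^k\Lambda^{1/2}.
\]
So $\Lambda\ge C^{-k}$, and there is $R$, independent of $k$, with $|H(no)|\le\Lambda/2$ for $|n|\ge R$. By the mean value theorem, $\|\nabla H(go)\|\ge\Lambda/(4R)$ for some $g\in S$ with $|g|\le R$. The function $H(g\,\cdot)/\|\nabla H(go)\|$ has all the required properties.
\end{proof}

\subsection{Linear independence of Poisson kernels}
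Because of the factor $C^k$, Proposition \ref{P:peak} does not separate $o$ from nearby points. The next lemma removes those points at a cost that is independent of $k$.

\begin{lem}\label{L:separate}
Let $G$ be simple, $z_1,\dots,z_n\in X\setminus\{o\}$ and $Y\in\fg$. There is $D\in\mathcal U(\fg)$ such that $\pi(D)\nu_o=\pi(Y)\nu_o$ and $\pi(D)\nu_{z_i}=0$ for $1\le i\le n$.
\end{lem}

\begin{proof}
We work over $\mathbb C$ and take real parts at the end. Put $z_0=o$. Let $\fk_i$ be the Lie algebra of the stabilizer of $z_i$, let $I_i$ be the annihilator of $\nu_{z_i}$ in $\mathcal U=\mathcal U(\fg_{\mathbb C})$, and let $I=\bigcap_{i\ge1}I_i$. We must show that $Y\in I+I_0$.

Each $\mathcal U/I_i$ embeds in the Harish-Chandra module, relative to $\fk_i$, of the principal series $\pi$. So it has finite length \cite[Chapter 4]{Wal}, it is locally $\fk_i$-finite, and the Casimir element acts on it by zero. The module $W=\mathcal U/(I+I_0)$ is a quotient both of $\mathcal U/I_0$ and of $\mathcal U/I\subseteq\bigoplus_{i\ge1}\mathcal U/I_i$. Hence every simple subquotient $W'$ of $W$ is locally finite under $\fk_0$ and under some $\fk_i\ne\fk_0$.

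The associated variety of $W'$ in $\fg_{\mathbb C}^*$ does not depend on the good filtration used to compute it (see \cite{Vog}). It is therefore $K$-invariant and annihilates both $\fk_0$ and $\fk_i$. Since $K$ acts irreducibly on $\fg/\fk_0$, the variety is $\{0\}$, which means that $W'$ is finite-dimensional. Thus $W$ is finite-dimensional and annihilated by the Casimir element. It follows that $\fg W=0$, that is, $Y\in I+I_0$.
\end{proof}

Theorem \ref{T:super} follows from the next result, applied to the image of $\delta_e-\mu$ under the orbit map.

\begin{thm}\label{T:independence}
Let $\Gamma$ be a discrete subgroup of $G$ and $Z=\Gamma o$. There is $a>0$ such that if real numbers $c_z$ satisfy $\sum_{z\in Z}|c_z|e^{a|z|}<\infty$ and $\sum_{z\in Z}c_z\nu_z=0$, then all $c_z$ vanish.
\end{thm}

\begin{proof}
Write $G=G_1\times\dots\times G_n$ with simple factors. For $k\in\N$, let $H$ and $\chi$ be the products of the functions given by Proposition \ref{P:peak} for the factors. For $u\in K$, put $H^u(z)=H(uz)$ and $\chi^u(z)=\chi(uz)$. There are $C_1,\kappa>0$, independent of $k$ and $u$, with
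\[
\sup_{B(z,1)}|H^u|\le C_1^k\chi^u(z)e^{-\kappa k|z|}.
\]
There are also unit vectors $Y_j\in\fg_j$, depending on $k$ and $u$, with $Y_1\cdots Y_nH^u(o)=1$.

Fix $L>0$ with $C_1\le e^{\kappa L/2}$. Apply Lemma \ref{L:separate} to a basis of $\fg_j$ and to those $j$th coordinates of points of $\{z\in Z:|z|\le L\}$ that differ from the base point. This gives a linear map $D_j\colon\fg_j\to\mathcal U(\fg_j)$. The element $D=D_1(Y_1)\cdots D_n(Y_n)$ satisfies
\[
H^u_D(o)=1,\qquad H^u_D(z)=0\quad(z\in Z,\ 0<|z|\le L).
\]
It stays in a bounded subset of a finite-dimensional space that is independent of $k$ and $u$. By \eqref{E:Cauchy}, there is thus a constant $C_2$, independent of $k$ and $u$, with
\[
|H^u_D(z)|\le C_2\,\chi^u(z)e^{(C_2-\kappa k/2)|z|}\qquad(|z|>L).
\]
Since $Z$ grows at most exponentially, we can now fix $k$ so large that
\begin{equation}\label{E:dominant}
\sum_{z\in Z\setminus\{o\}}\frac{|H^u_D(z)|}{\chi^u(z)}<1\qquad(u\in K).
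\end{equation}
The functionals defining $H^u_D$ have order at most some $p$ independent of $u$. Choose $a$ such that $\chi(z)+\|\nu_z\|_{C^p}\le Ce^{a|z|}$.

Suppose that $(c_z)\ne0$ is as in the statement. Then $|c_z|\chi(z)$ attains a positive maximum at some point $z_0=\gamma o=go$, with $\gamma\in\Gamma$ and $g\in S$. Put $u=g^{-1}\gamma\in K$ and $c'_z=c_{\gamma z}/c_{z_0}$. Since $\chi(\gamma z)=\chi(z_0)\chi^u(z)$, we have $c'_o=1$ and $|c'_z|\le1/\chi^u(z)$. The series $\sum c'_z\nu_z$ converges to $0$ in $C^p$, so $\sum_zc'_zH^u_D(z)=0$. This contradicts \eqref{E:dominant}.
\end{proof}

\subsection{Surface groups}
For surface groups, a classical argument on zeros of holomorphic functions (compare \cite{Seip}) yields an explicit exponent.

\begin{prop}\label{P:Fuchsian}
Let $\eta\in\Bc(\mathrm{PSL}_2(\R))$ be left $K$-invariant, and let $\Gamma$ uniformize a closed surface of genus $g$ and curvature $-1$. Let $a(\Gamma)$ be the supremum of all $t$ such that $\sum\mu(\gamma)e^{t\,d(o,\gamma o)}<\infty$ for some Furstenberg discretization $\mu$ of $\eta$. Then $a(\Gamma)\le1/(2g-2)$. Along any family of finite index subgroups of a fixed surface group with uniform spectral gap, such as a family of congruence subgroups, $a(\Gamma)\ge c/g$.
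\end{prop}

\begin{proof}
We use the unit disc with $o=0$, and put $t=1/(2g-2)=2\pi/\mathrm{area}$. There is a $\Gamma$-invariant function $u$, bounded above, with hyperbolic Laplacian $\Delta u=2\pi\sum_\gamma\delta_{\gamma o}-t$. Since $\Delta\log(1-z\bar z)=-1$, we have $u-t\log(1-z\bar z)=\log|zf(z)|$ for a holomorphic function $f$ whose zero set is $\Gamma o\setminus\{o\}$. Moreover, $|f(rz)|\le Ce^{t\,d(o,z)}$ for $0<r<1$. Stationarity of $\nu^K$ gives $f(0)=\sum\mu(\gamma)f(r\cdot\gamma o)$. If $\sum\mu(\gamma)e^{t\,d(o,\gamma o)}<\infty$, then letting $r\to1$ yields $\mu(e)=1$, a contradiction.

Along a family as in the statement, the proof of Lemma \ref{L:basic}(iii) shows that $N$, $b$ and an upper bound for $\rho$ in Section \ref{S:construction} can be chosen uniformly. By Lemma \ref{L:Q} and \eqref{E:perturb}, the exponent $c/V$ is attained, and $V$ is proportional to $g-1$.
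\end{proof}

\section{Moments in the word metric}\label{S:word}

Let $\Gamma$ be a finitely generated lattice in a lcsc group $G$. For a Borel fundamental domain $W$, define $[x]\in\Gamma$ by $x\in[x]W$. The lattice is \textbf{$p$-integrable} if, for some $W$, the function $s\mapsto\int_W|[xs]|_\Gamma^p\,dx$ is bounded on compact sets.

\begin{prop}\label{P:integrable}
Let $p>0$ and $\eta\in\Bc(G)$. If $\Gamma$ is $p$-integrable and has spectral gap, then the measure $\mu$ of Theorem \ref{T:expanded}, with $\alpha=\eta$, has finite $p$-moment for $|\cdot|_\Gamma$.
\end{prop}

\begin{proof}
The function $\ell(x,y)=|[x]^{-1}[y]|_\Gamma$ is $\Gamma$-invariant, and
\[
|\boldsymbol\gamma|_\Gamma\le|[X_0]|_\Gamma+\Sigma+|[\boldsymbol\gamma^{-1}X_T]|_\Gamma,\qquad\Sigma=\sum_{i=1}^T\ell(X_{i-1},X_i).
\]
By Fubini's theorem, $|[\cdot]|_\Gamma^p$ is locally integrable. The variable $X_0$ has law $\eta$, and by \eqref{E:Kac} the density of $\boldsymbol\gamma^{-1}X_T$ is at most $b\varphi$. So the outer terms have finite $p$-moment.

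For $0<r\le p$, define $u_r(x)=\mathbb E(\Sigma^r\mid X_0=x)$ on $\Y$. For $s,t\ge0$, we have $(s+t)^r-t^r\le C(s^r+st^{r-1})$, where the last term is omitted if $r\le1$. Applying this to the successive tails of $\Sigma$ and summing, we get
\[
u_r\le\sum_{n\ge0}\oQ^nv_r,\qquad v_r(x)=C\int\big(\ell(x,xs)^r+\ell(x,xs)u_{r-1}(xs)\big)\,d\eta_N(s),
\]
with the same convention. If $r\le1$ or $u_{r-1}\in L^{p/(r-1)}$, then $v_r\in L^{p/r}$ by H\"older's inequality. For $r<p$, the norm of $\oQ$ on $L^{p/r}$ is less than $1$, by Lemma \ref{L:Q} and interpolation with $L^1$ or $L^\infty$; so in that case $u_r\in L^{p/r}$. By induction in steps of one, $v_p\in L^1$. Finally, \eqref{E:Kac} gives $\mathbb E\Sigma^p=\la u_p,\Psi\ra\le b\|v_p\|_1$.
\end{proof}

\begin{prop}\label{P:tail}
Let $\Gamma$ be a non-cocompact lattice in a connected simple Lie group $G$ of real rank one with finite centre, and let $\mu$ be a Furstenberg discretization of $\eta\in\Bc(G)$. Then $\mu(|\gamma|_\Gamma\ge n)\ge cn^{-\delta}$ for all $n\in\N$.
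\end{prop}

\begin{proof}
Normalize $X$ to have maximal sectional curvature $-1$, and let $(\cdot|\cdot)$ be the Gromov product at $o$. Let $\nu$ be the $\eta$-stationary measure on $\partial X$. Since $\nu=\eta^{*2}*\nu$, it has a continuous density $f$ with respect to $\nu^K$, and $f>0$ by Lemma \ref{L:basic}(i). Put
\[
k(\gamma,\zeta)=\frac{d\gamma\nu}{d\nu^K}(\zeta)=f(\gamma^{-1}\zeta)\,e^{\delta(2(\gamma o|\zeta)-d(o,\gamma o))}.
\]

Let $\xi_0$ be a parabolic point. Its stabilizer in $\Gamma$ acts cocompactly on each horosphere at $\xi_0$, and $\Gamma o$ avoids a horoball at $\xi_0$ \cite{GR}. Hence $k(\cdot,\xi_0)$ is a positive function on the infinite set $\Gamma_{\xi_0}\backslash\Gamma$ that vanishes at infinity. It attains its maximum and is not constant. By non-degeneracy, there is a maximum point $\gamma_0$ with $\sum\mu(\gamma)k(\gamma_0\gamma,\xi_0)<k(\gamma_0,\xi_0)$. For the parabolic point $\xi=\gamma_0^{-1}\xi_0$, this reads
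\begin{equation}\label{E:defect}
\sum_\gamma\mu(\gamma)k(\gamma,\xi)<f(\xi).
\end{equation}

Let $C_0$ be a hyperbolicity constant, and put
\[
\Gamma_t=\{\gamma:(\gamma o|\xi)>t\},\qquad B_t=\{\zeta\in\partial X:(\zeta|\xi)>t+C_0\}.
\]
For $\gamma\notin\Gamma_t$ and $\zeta\in B_t$, we have $(\gamma o|\zeta)\le(\gamma o|\xi)+C_0$, and so $k(\gamma,\zeta)\le Ck(\gamma,\xi)$. By dominated convergence, $\sum_{\gamma\notin\Gamma_t}\mu(\gamma)\gamma\nu(B_t)/\nu^K(B_t)$ tends to the left-hand side of \eqref{E:defect} as $t\to\infty$. The sum over all $\gamma$ equals $\nu(B_t)/\nu^K(B_t)$ and tends to $f(\xi)$. Hence, for large $t$,
\[
\mu(\Gamma_t)\ge c\,\nu^K(B_t)\ge ce^{-\delta t}.
\]

If $\gamma\in\Gamma_t$, the segment $[o,\gamma o]$ follows the ray $[o,\xi)$ up to time $t$, so it contains a point at distance at least $t-C$ from $\Gamma o$. A shortest word for $\gamma$ gives a path from $o$ to $\gamma o$ of length at most $C|\gamma|_\Gamma$ within bounded distance of $\Gamma o$. This path avoids a ball of radius $t-C$ around that point, so its length is at least $\pi\sinh(t-C)$. Thus $|\gamma|_\Gamma\ge ce^t$ on $\Gamma_t$, and the claim follows.
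\end{proof}

\begin{proof}[Proof of Theorem \ref{T:word}]
The lattice has spectral gap \cite{BC}. If it is cocompact, or if $G$ has higher rank \cite{LMR}, then $|\gamma|_\Gamma\le Cd(o,\gamma o)+C$, and Theorem \ref{T:main} applies. Otherwise, $\Gamma$ is $p$-integrable for all $p<\delta$ by Shalom \cite[Theorem 3.7]{Sha}; see \cite[Appendix]{MdlS} for this formulation. Proposition \ref{P:integrable} then gives a single discretization with finite $p$-moment for all $p<\delta$, and Proposition \ref{P:tail} excludes $p\ge\delta$.
\end{proof}

\end{document}
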